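# A short proof of Samuel's Molev–Sagan type formula for double Schubert polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samuel gave a positive formula for the product $\mathfrak S_u(x;y)\,\mathfrak S_v(x;z)$ when $u$ and $v$ have separated descents. The difficulty lies in a Pieri identity for multiplication by $(x_1-\zeta)\cdots(x_k-\zeta)$. We prove that identity directly from Monk's rule. We fix the permutation $w$ whose coefficient is sought and sort its first $k$ entries, after which Monk's rule produces no negative terms and no repeated terms. This gives Samuel's formula in full, together with his generalization of it and his Pieri formula.

## 1. Introduction

### 1.1 The theorem

Permutations lie in $S_\infty$. We write $\ell$ for length, $t_{ab}$ for a transposition, and $s_i=t_{i,i+1}$. A *descent* of $w$ is an index $i$ with $w(i)>w(i+1)$.

Following Sottile [So], write $u\xrightarrow{k}w$ if $w=ut_{a_1b_1}\cdots t_{a_rb_r}$ for some $r\ge0$, where $a_i\le k<b_i$, the $a_i$ are distinct, and each successive transposition raises the length by exactly one. Put

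$$P_k(u,w)=\{w(a): a\le k,\ u(a)=w(a)\}.$$

For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$, define

$$d_{u,\lambda}^{w}(y;z)=\sum_{u=u_0\xrightarrow{\lambda_1}u_1\xrightarrow{\lambda_2}\cdots\xrightarrow{\lambda_m}u_m=w}\ \prod_{j=1}^m\ \prod_{i\in P_{\lambda_j}(u_{j-1},u_j)}(y_i-z_j).$$

The *code* of $v$ is given by $c_i(v)=\#\{j>i: v(j)<v(i)\}$, and $v$ is *dominant* if its code is weakly decreasing. Starting from $v$, repeatedly multiply on the right by $s_i$, where $i$ is the largest index at which the current code has $c_i<c_{i+1}$. Each step raises the length by one and stays in the same $S_n$, so the process ends at a dominant permutation $\mu_v$. Let $\lambda(v)$ be the partition conjugate to the code of $\mu_v$.

**Theorem 1** (Samuel [Sa1, Theorem 3.1]). *Suppose that, for some $p>0$, the permutation $u$ has no descent $i<p$ and $v$ has no descent $i>p$. Put $\theta=v^{-1}\mu_v$. Then*

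$$\mathfrak S_u(x;y)\,\mathfrak S_v(x;z)=\sum_{w:\ \ell(w\theta)=\ell(w)+\ell(\theta)} d_{u,\lambda(v)}^{\,w\theta}(y;z)\,\mathfrak S_w(x;y).$$

This covers the products of factorial Schur functions considered by Molev and Sagan [MS].

### 1.2 Previous proofs

Let $\zeta$ be any one of the variables $z_j$, and put $E_k(\zeta)=(x_1-\zeta)\cdots(x_k-\zeta)$. Samuel reduces Theorem 1 to the Pieri identity

$$\mathfrak S_u(x;y)\,E_k(\zeta)=\sum_{w:\ u\xrightarrow{k}w}\ \prod_{i\in P_k(u,w)}(y_i-\zeta)\ \mathfrak S_w(x;y). \tag{1}$$

Most of his proof is devoted to (1). He expands the left side by Monk's rule and characterizes $u\xrightarrow{k}w$ by the cycles of $u^{-1}w$. He then cancels the unwanted terms using four lemmas of case analysis [Sa1, §7]. His recent quantum extension [Sa2] also proceeds through cycles and cancellation.

The simplest earlier route to (1) that I know is through Liu's evaluation of skew divided differences on elementary symmetric polynomials [L, Theorem 3.10]. It predates [Sa1], and it gives (1) on taking top-degree parts and forming a generating function. Liu first proves a positive subword formula for arbitrary skew operators in terms of the non-adjacent divided differences $\partial_{ij}$. He applies it to a reduced word for $w_0u$ adapted to $S_k\times S_{n-k}$, and identifies the surviving subwords through the cycles of $u^{-1}w$.

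The non-equivariant Pieri rule was stated by Lascoux and Schützenberger [LS] and proved by Sottile [So]; other proofs include [P, KoK]. The equivariant rule is due to Robinson [R]. It has a geometric proof [LRSY], and it follows from the non-equivariant rule by a rigidity theorem [FGX1]. Rules for separated descents in terms of other combinatorial objects appear in [H, KZ] and, with independent $y$ and $z$, in [FGX2, Sa3].

### 1.3 What is new

The statements proved here are Samuel's. The contribution is the proof of (1) in §3, which rests on the following observation about the divided difference operator $\partial_w$.

> If $w(1)<\dots<w(k)$, then expanding $\partial_w(x_1-\zeta)\cdots(x_k-\zeta)$ from left to right by Monk's rule produces exactly the required terms, each once.

A single length inequality reduces an arbitrary $w$ to this case. Samuel's cancellation lemmas, Liu's positivity theorem for skew operators, and the cycle analysis used by both all become unnecessary. No form of the Pieri rule beyond Monk's rule is assumed.

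Three ingredients have precedents. Splitting off a parabolic factor occurs in Liu's proof, where it is applied to $w_0u$. The existence of a unique suitably ordered chain is a familiar feature of Pieri rules (see [So]); we prove the easy case that we need. The passage from (1) to Theorem 1 in §4 is Samuel's reduction, carried out in one step.

## 2. Standard facts

Permutations act on $\mathbb Z[x,y,z]$ by $w(x_i)=x_{w(i)}$, fixing $y$ and $z$. Let

$$\partial_i(f)=\frac{f-s_i(f)}{x_i-x_{i+1}},$$

and let $\partial_w=\partial_{i_1}\cdots\partial_{i_l}$ for any reduced word $w=s_{i_1}\cdots s_{i_l}$. In operator identities a polynomial stands for multiplication by that polynomial. Thus $\partial_w f$ is an operator, while $\partial_w(f)$ is a polynomial.

For the longest element $w_0$ of $S_n$ and $w\in S_n$, the double Schubert polynomial is

$$\mathfrak S_w(x;y)=\partial_{w^{-1}w_0}\Big(\prod_{i+j\le n}(x_i-y_j)\Big).$$

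We use four classical facts. See [Mac] for (A)–(C), and [Mo, KK] for (D). Short proofs of (C) and (D) are recalled in the appendix.

**(A)** We have $\partial_u\partial_v=\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $\partial_u\partial_v=0$ otherwise. The Leibniz rule $\partial_if=s_i(f)\,\partial_i+\partial_i(f)$ shows that $\partial_i$ commutes with every $s_i$-invariant polynomial.

**(B)** If $i$ is a descent of $w$, then $\partial_i(\mathfrak S_w)=\mathfrak S_{ws_i}$. Otherwise $\mathfrak S_w$ is $s_i$-invariant. The $\mathfrak S_w(x;y)$ form a basis of $\mathbb Z[x,y,z]$ over $\mathbb Z[y,z]$, and $\mathfrak S_w(y;y)=\delta_{w,\mathrm{id}}$. Hence the coefficient of $\mathfrak S_w(x;y)$ in a polynomial $f$ is $\partial_w(f)|_{x=y}$.

**(C)** If $\mu$ is dominant, then $\mathfrak S_\mu(x;z)=\prod_i\prod_{j\le c_i(\mu)}(x_i-z_j)$.

**(D) Monk's rule.** As operators,

$$\partial_w\,x_a=x_{w(a)}\,\partial_w+\sum_{b>a}\partial_{wt_{ab}}-\sum_{b<a}\partial_{wt_{ab}},$$

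where both sums are restricted to those $b$ with $\ell(wt_{ab})=\ell(w)-1$.

## 3. The Pieri identity

Fix $k$. We read the relation $u\xrightarrow{k}w$ downwards from $w$.

A *move* $(a,b)$, where $a\le k<b$, swaps the entries in positions $a$ and $b$ of a permutation. It is allowed only when the entry in position $a$ is the larger of the two, so every move lowers the length.

A *chain* from $w$ to $u$ is a sequence of moves $(a_1,b_1),\dots,(a_r,b_r)$, with distinct $a_i$, that turns $w$ into $u$. The $a_i$ are then exactly the positions $\le k$ at which $u$ and $w$ differ, and

$$\ell(u)\le\ell(w)-r.$$

Call the chain *tight* if equality holds, that is, if every move lowers the length by exactly one. By definition, $u\xrightarrow{k}w$ if and only if there is a tight chain from $w$ to $u$. Call a chain *increasing* if $a_1<\dots<a_r$.

**Proposition 2.** *For every $w\in S_\infty$, as operators,*

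$$\partial_w\,E_k(\zeta)=\sum_{u:\ u\xrightarrow{k}w}\ \prod_{i\in P_k(u,w)}(x_i-\zeta)\ \partial_u. \tag{2}$$

*Proof.* In Steps 1 and 2, assume that $w(1)<\dots<w(k)$.

**Step 1: expand.** Multiply $\partial_w$ on the right by $x_1-\zeta,\dots,x_k-\zeta$ in turn. Suppose inductively that, when we reach $x_a-\zeta$, each operator $\partial_\pi$ present has $\pi$ obtained from $w$ by moves $(a',b')$ with $a'<a$. Such moves can only decrease the entries in positions $1,\dots,a-1$, and they leave positions $a,\dots,k$ untouched. So $\pi(a)=w(a)$, and position $a$ forms no inversion of $\pi$ with any other position $\le k$. Therefore no $b\le k$ contributes to (D), which gives

$$\partial_\pi\cdot(x_a-\zeta)=(x_{w(a)}-\zeta)\,\partial_\pi+\sum_{\substack{b>k\\ \ell(\pi t_{ab})=\ell(\pi)-1}}\partial_{\pi t_{ab}}.$$

Thus at stage $a$ we either record the factor $x_{w(a)}-\zeta$ on the left, or make a move $(a,b)$ that lowers the length by one. This continues the induction. After stage $k$, we have one term for each tight increasing chain starting at $w$. If the chain ends at $u$, its term is $\prod_{i\in P_k(u,w)}(x_i-\zeta)\,\partial_u$.

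**Step 2: each $u$ with $u\xrightarrow{k}w$ occurs exactly once.** Take a tight chain from $w$ to $u$. Suppose that a move $(a,b)$ is immediately followed by a move $(a',b')$ with $a'<a$. Between these moves, position $b$ holds $w(a)$ and position $a'$ holds the smaller entry $w(a')$. Since the second move is allowed, $b'\ne b$. The two moves therefore involve four different positions and can be made in the opposite order. Repeating this gives an increasing chain from $w$ to $u$. It is tight because the number of moves has not changed.

For uniqueness, consider the last move $(a,b)$ of a nonempty increasing chain from $w$ to $u$. Here $a$ is the largest position $\le k$ at which $u$ and $w$ differ, and $b=u^{-1}(w(a))$. Undoing this move and repeating recovers the whole chain from $u$. This proves (2) when $w(1)<\dots<w(k)$.

**Step 3: sort.** For arbitrary $w$, write $w=w'\sigma$ with $\sigma\in S_k$ and $w'(1)<\dots<w'(k)$. Then $\ell(w)=\ell(w')+\ell(\sigma)$. Since $E_k(\zeta)$ is symmetric in $x_1,\dots,x_k$, fact (A) and the case already proved give

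$$\partial_w\,E_k(\zeta)=\partial_{w'}\,E_k(\zeta)\,\partial_\sigma=\sum_{u':\ u'\xrightarrow{k}w'}\ \prod_{i\in P_k(u',w')}(x_i-\zeta)\ \partial_{u'}\partial_\sigma. \tag{3}$$

Right multiplication by $\sigma$ only relabels the first $k$ positions. So for any $u'$ and $u=u'\sigma$, chains from $w'$ to $u'$ correspond bijectively to chains from $w$ to $u$ with the same number of moves, and $P_k(u',w')=P_k(u,w)$. If such chains exist, with $r$ moves, then

$$\ell(u)\ \le\ \ell(u')+\ell(\sigma)\ \le\ \ell(w')-r+\ell(\sigma)\ =\ \ell(w)-r.$$

Hence $u\xrightarrow{k}w$ exactly when both inequalities are equalities. The first is an equality exactly when $\partial_{u'}\partial_\sigma$ is $\partial_u$ rather than $0$. The second is an equality exactly when $u'\xrightarrow{k}w'$. So the nonzero terms of (3) are precisely the terms of (2). ∎

**Proof of (1).** Apply both sides of (2) to $\mathfrak S_u(x;y)$ and set $x=y$. By (B), the left side becomes the coefficient of $\mathfrak S_w(x;y)$ in $E_k(\zeta)\,\mathfrak S_u(x;y)$. The right side becomes $\prod_{i\in P_k(u,w)}(y_i-\zeta)$ if $u\xrightarrow{k}w$, and $0$ otherwise. ∎

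**Example.** Let $k=2$ and $w=2413$. The first stage gives $(x_2-\zeta)\partial_{2413}+\partial_{1423}$. The second gives

$$\partial_{2413}\,E_2(\zeta)=(x_2-\zeta)\big[(x_4-\zeta)\partial_{2413}+\partial_{2143}+\partial_{2314}\big]+\big[(x_4-\zeta)\partial_{1423}+\partial_{1243}+\partial_{1324}\big].$$

To obtain the formula for $4213$, multiply on the right by $\partial_1$. This kills $\partial_{2143}$ and swaps the first two entries in each of the other five subscripts.

## 4. Proof of Theorem 1

Write $\mu=\mu_v$ and $\lambda=\lambda(v)=(\lambda_1,\dots,\lambda_m)$. Grouping the factors in (C) by $j$ gives

$$\mathfrak S_\mu(x;z)=E_{\lambda_1}(z_1)\cdots E_{\lambda_m}(z_m).$$

Applying (1) to these factors in order, we obtain

$$F:=\mathfrak S_u(x;y)\,\mathfrak S_\mu(x;z)=\sum_\pi d_{u,\lambda}^{\pi}(y;z)\,\mathfrak S_\pi(x;y).$$

The steps leading from $v$ to $\mu$ each raise the length by one, so they spell a reduced word for $\theta$. By (B), $\mathfrak S_v(x;z)=\partial_\theta(\mathfrak S_\mu(x;z))$.

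Every letter $s_i$ of this word has $i<p$. Indeed, since $v$ has no descent after $p$, its code vanishes after position $p$. A step at $i$ requires $c_{i+1}>0$, so $i<p$, and after such a step the code still vanishes after position $p$.

Since $u$ has no descent before $p$, the polynomial $\mathfrak S_u(x;y)$ is invariant under all these $s_i$, and so it commutes with $\partial_\theta$. Therefore

$$\mathfrak S_u(x;y)\,\mathfrak S_v(x;z)=\partial_\theta(F).$$

By (B), the coefficient of $\mathfrak S_w(x;y)$ in this polynomial is $\partial_w\partial_\theta(F)|_{x=y}$. By (A), it is zero unless $\ell(w\theta)=\ell(w)+\ell(\theta)$. In that case it equals $\partial_{w\theta}(F)|_{x=y}=d_{u,\lambda}^{\,w\theta}(y;z)$. ∎

## 5. Samuel's other two formulas

The hypothesis on descents was used only to show that $\partial_\theta$ commutes with $\mathfrak S_u(x;y)$. This holds whenever $\theta$ is a product of reflections $s_i$ with $i$ not a descent of $u$, because any word for $\theta$ contains a reduced word for $\theta$. So the formula of Theorem 1 holds under this weaker hypothesis. This is [Sa1, Theorem 8.1].

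For the Pieri formula, put $E_{p,k}(x;z)=\mathfrak S_{s_{k-p+1}\cdots s_k}(x;z)$ for $0\le p\le k$, and $E_{p,k}=0$ for $p<0$. For a finite set $P$ of indices, let $y_P$ list the variables $y_i$, $i\in P$, in increasing order of index.

**Theorem 3** (Samuel [Sa1, Theorem 7.1]). *For $u\in S_\infty$ and $p\le k$,*

$$\mathfrak S_u(x;y)\,E_{p,k}(x;z)=\sum_{w:\ u\xrightarrow{k}w}E_{p-r,\,k-r}\big(y_{P_k(u,w)};z\big)\,\mathfrak S_w(x;y),$$

*where $r=\ell(w)-\ell(u)$ in each term.*

*Proof.* By (C), $E_{n,n}(x;z)=E_n(z_1)$. Since $|P_k(u,w)|=k-r$, the case $p=k$ is (1).

Let $D_i$ be minus the $i$th divided difference in the $z$ variables. By (B) and the standard symmetry $\mathfrak S_w(x;z)=(-1)^{\ell(w)}\mathfrak S_{w^{-1}}(z;x)$ [Mac, Chapter VI], the operator $D_i$ sends $\mathfrak S_w(x;z)$ to $\mathfrak S_{s_iw}(x;z)$ if $\ell(s_iw)<\ell(w)$, and to $0$ otherwise. Hence $D_q\cdots D_1$ sends $E_{n,n}$ to $E_{n-q,n}$ for all $n,q\ge0$. Apply this operator, with $q=k-p$, to both sides of (1) with $\zeta=z_1$. ∎

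## Appendix. The classical proofs of (C) and (D)

**Proof of (C).** Use descending induction on length among the dominant $\mu\in S_n$. For $\mu=w_0$ the formula is the definition. Otherwise let $i$ be the first index with $\mu(i)<\mu(i+1)$. The code of $\mu$ then satisfies $c_1>\dots>c_i=c_{i+1}$. The code of $\mu s_i$ is obtained by adding $1$ to $c_i$, so $\mu s_i$ is dominant.

Let $\Pi$ be the product claimed for $\mu$. It is $s_i$-invariant, and by induction $\mathfrak S_{\mu s_i}(x;z)=(x_i-z_{c_i+1})\,\Pi$. Applying $\partial_i$ gives $\mathfrak S_\mu(x;z)=\Pi$. ∎

**Proof of (D).** Let $w=s_{i_1}\cdots s_{i_l}$ be reduced, and put $\tau_j=s_{i_{j+1}}\cdots s_{i_l}$. The pairs

$$(\alpha_j,\beta_j)=\big(\tau_j^{-1}(i_j),\ \tau_j^{-1}(i_j+1)\big)$$

run once through the inversions $\alpha<\beta$ of $w$, and deleting the $j$th letter leaves a word for $wt_{\alpha_j\beta_j}$.

Move $x_a$ leftwards through $\partial_{i_1}\cdots\partial_{i_l}$ by the Leibniz rule. It reaches $\partial_{i_j}$ as $x_{\tau_j(a)}$. There it either passes through, or is consumed, replacing $\partial_{i_j}$ by the constant $\partial_{i_j}(x_{\tau_j(a)})$. This constant is $1$ if $a=\alpha_j$, is $-1$ if $a=\beta_j$, and is $0$ otherwise. By (A), the product of the remaining letters is $\partial_{wt_{\alpha_j\beta_j}}$ if $\ell(wt_{\alpha_j\beta_j})=l-1$, and $0$ otherwise. The term in which the variable passes every letter is $x_{w(a)}\partial_w$. ∎
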